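\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\irr}{{\rm Irr}}
\newcommand{\KK}{{\rm KK}}
\newcommand{\CG}{\mathcal{C}(\G)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

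\begin{document}
\begin{center}
{\LARGE\bf Graphs of discrete quantum groups and the strong Baum-Connes property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We show that an HNN extension, and more generally the fundamental quantum group of a countable graph of discrete quantum groups, is $K$-amenable (resp.\ has the strong Baum-Connes property) if and only if this is true of its vertex quantum groups. We also show that an infinite discrete quantum group with central property (T) never has the strong Baum-Connes property. In particular, the Higson-Kasparov theorem fails for the amenable and torsion-free dual of $SU_q(n)$, $n\geq 3$, $0<q<1$.
\end{abstract}

\section{Introduction}

A discrete group is $K$-amenable, in the sense of Cuntz \cite{Cu83}, when its full and reduced $C^*$-algebras are canonically $KK$-equivalent. Groups acting on trees inherit this property from their stabilizers, by the work of Julg and Valette \cite{JV84} and of Pimsner \cite{Pi86}. The same is true of the Baum-Connes conjecture with coefficients, by a theorem of Oyono-Oyono \cite{Oy01} which builds on \cite{Pi86} and \cite{KS91}. A stronger property than either of these is the strong Baum-Connes property of Meyer and Nest \cite{MN06}, which says that there is a $\gamma$-element equal to $1$. Higson and Kasparov \cite{HK01} established it for all amenable groups.

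For discrete quantum groups, Vergnioux \cite{Ve04} and Fima \cite{Fi13} proved $K$-amenability respectively for amalgamated free products and for HNN extensions of amenable quantum groups. Fima and Freslon \cite{FF14} extended this to graphs of amenable quantum groups, and Fima and Germain \cite{FG18} to finite graphs of $K$-amenable ones.

Less is known about the strong Baum-Connes property. It holds for duals of connected compact groups \cite{MN07} and for the dual of $SU_q(2)$ \cite{Vo11}. Vergnioux and Voigt \cite{VV13} showed that it passes to free products, without amalgamation, of torsion-free quantum groups. Arano and Skalski \cite{AS20} formulated it in the presence of torsion. For the dual of $SU_q(3)$, Voigt and Yuncken \cite{VY15} proved the Baum-Connes conjecture with trivial coefficients. They pointed out that the method of \cite{Vo11} cannot give more, because this quantum group has central property (T) by a theorem of Arano \cite{Ar18}.

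Our first result, Theorem \ref{generation}, concerns an arbitrary countable graph of discrete quantum groups. It says that the equivariant Kasparov category of the fundamental quantum group is generated by the objects coming from the vertices. It follows that the fundamental quantum group is $K$-amenable, or has the strong Baum-Connes property, exactly when all the vertex quantum groups do (Corollary \ref{permanence}). Nothing is assumed about the edge quantum groups or about torsion. The proof combines the Julg-Valette homotopy, in the form given in \cite{Fi13} and \cite{FF14}, with a Toeplitz extension in the spirit of \cite{PV82}, \cite{Pi86} and \cite{FG18}.

In view of the classical case, one would like the theorem of \cite{Fi13} to hold with the strong Baum-Connes property as its conclusion. Our second result, Theorem \ref{obstruction}, shows that this is false: central property (T) is an obstruction to the strong Baum-Connes property, and not only to one method of proof. Thus the dual of $SU_q(3)$, which is amenable and torsion-free, does not have this property, and neither does any of its HNN extensions. The idea of testing Kasparov bimodules with a Kazhdan projection goes back to Skandalis \cite{Sk88}. To use it here we need an action whose fixed point algebra is generated by a property (T) group. We obtain one by a small cancellation argument, inspired by the Rips construction of Ollivier and Wise \cite{OW07}, by Gersten's work on equations over groups \cite{Ge87} and by the embedding theorem of Chifan, Drimbe and Ioana \cite{CDI23}.

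Section $2$ contains notations and the facts we need from equivariant $KK$-theory. Graphs of quantum groups are treated in section $3$. In section $4$ we solve certain equations over $C^*$-algebras, and in section $5$ we use them to build a rigid action. The obstruction is proved in section $6$.

\section{Preliminaries}

Our $C^*$-algebras are separable but need not be unital. Hilbert modules are countably generated, with scalar products linear on the right.

Let $\G$ be a compact quantum group, with discrete dual $\wh\G$. We write $C(\G)$ and $C_{\max}(\G)$ for its reduced and maximal $C^*$-algebras, $\CG$ for the Hopf $*$-algebra of coefficients, $h$ for the Haar state, $\epsilon$ for the counit and $S$ for the antipode. We choose a unitary representative $u^x$ of each $x\in\irr(\G)$. Let $f_1$ be the Woronowicz character. For a finite dimensional unitary representation $u$ we use a basis in which $(\id\ot f_1)(u)$ is diagonal, with entries $\rho_k>0$. Then $d(u):=\sum\rho_k=\sum\rho_k^{-1}$ and (see \cite{NT13})
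\begin{equation}\label{rho}
\sum_k\rho_ku_{ka}u_{kb}^*=\delta_{ab}\rho_a,\qquad\sum_k\rho_k^{-1}u_{ak}^*u_{bk}=\delta_{ab}\rho_a^{-1}.
\end{equation}

A \textit{$\G$-algebra} is a $C^*$-algebra $A$ with an injective continuous coaction $\alpha:A\rightarrow A\ot C(\G)$. A row $(a_l)$ of elements of $A$, or of an equivariant Hilbert module, is \textit{of type $u$} if $\alpha(a_l)=\sum_ka_k\ot u_{kl}$. A matrix is of type $u$ if its rows are. If $a$ and $b$ are rows of type $u$, then $ab^*=\sum_la_lb_l^*$ is invariant. The entries of the rows of type $u^x$ span the spectral subspace of $x$, and the \textit{spectrum} of $A$ is the set of $x$ for which this subspace is non-zero. The sum of the spectral subspaces is a dense $*$-subalgebra, called the \textit{core}. The conditional expectation onto the fixed point algebra $A^\G$ is faithful.

A quantum subgroup $\wh\HH\subset\wh\G$ is given by a subset $\Lambda=\irr(\HH)$ of $\irr(\G)$ containing $1$ and stable under tensor products and conjugation. We denote by $A_\Lambda$ the closed span of the corresponding spectral subspaces. It is the range of an equivariant conditional expectation which kills the other ones. The $\HH$-algebras are the $\G$-algebras with spectrum in $\Lambda$.

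\begin{lemma}\label{core}
An equivariant $*$-representation $\pi$ of the core of $A$ on an equivariant Hilbert module $\cE$ extends to $A$.
\end{lemma}

\begin{proof}
The closure of the graph of $\pi$ in $A\oplus\cL(\cE)$ is a $\G$-algebra. Since $\pi$ is contractive on the $C^*$-algebra $A^\G$, the projection of this closure to $A$ is injective on fixed points. Hence it is injective.
\end{proof}

We use the following standard facts on $\KK^\G$, for which we refer to \cite{BS89}, \cite{BS93}, \cite{MN06} and \cite{NV10}.
\begin{itemize}
\item[(K1)] $\KK^\G$ is a triangulated category with countable direct sums. Equivariant Morita equivalences are invertible. Extensions with an equivariant completely positive contractive section, called \textit{semisplit} below, give exact triangles. A \textit{localizing} subcategory is a triangulated subcategory closed under countable direct sums. It is automatically closed under direct summands.
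\item[(K2)] By averaging, the operator of a Kasparov cycle can be chosen invariant. Consequently, every class in $\KK_1^\G(C_1,C_2)$ is the boundary class of a semisplit extension of $C_1$ by an algebra Morita equivalent to $C_2$.
\item[(K3)] (Baaj-Skandalis duality.) The functor $A\mapsto A\rtimes_r\wh\G$ is a triangulated equivalence $\KK^{\wh\G}\rightarrow\KK^\G$. The full crossed product corresponds to $B\mapsto B_{\max}$, where $B_{\max}$ is the enveloping $C^*$-algebra of the core of $B$. This is a triangulated functor $\KK^\G\rightarrow\KK$ which commutes with direct sums, and the map $B_{\max}\rightarrow B$ is natural.
\end{itemize}

Recall that $\wh\G$ is \textit{$K$-amenable} if $[\epsilon]\in\KK(C_{\max}(\G),\C)$ comes from $\KK(C(\G),\C)$. This clearly passes to quantum subgroups. By \cite[Theorem 1.4]{Ve04}, it holds if and only if $C_{\max}(\G)\rightarrow C(\G)$ is a $KK$-equivalence.

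\begin{definition}
Let ${\rm Cof}$ be the class of $\G$-algebras $A\ot T$, where $A$ has the trivial action and $T$ is finite dimensional. Let ${\rm Fin}\supset{\rm Cof}$ be the class of $\G$-algebras with finite spectrum. For $\mathcal{F}\in\{{\rm Cof},{\rm Fin}\}$, we say that $\wh\G$ has the \textit{$\mathcal{F}$-Baum-Connes property} if the localizing subcategory $\langle\mathcal{F}\rangle$ generated by $\mathcal{F}$ is all of $\KK^\G$. The \textit{strong Baum-Connes property} is the case $\mathcal{F}={\rm Cof}$.
\end{definition}

The case of ${\rm Cof}$ is the definition of \cite{AS20}. For torsion-free $\wh\G$ it is the one of \cite{Vo11} and \cite{VV13}. The weaker variant with ${\rm Fin}$ also allows arbitrary algebras coming from finite quantum subgroups. Our results hold for both.

A state $\omega$ on $\CG$ is \textit{central} if $\omega(u^x_{kl})=\omega_x\delta_{kl}$ for some scalars $\omega_x$. We say that $\wh\G$ has \textit{central property} (T) if, for nets of central states, pointwise convergence of $\omega_x$ to $1$ implies uniform convergence (see \cite{Ar18}, \cite{PoV15}). In this case there are a finite set $J_0\subset\irr(\G)$ and $\delta>0$ such that every central state satisfies
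\begin{equation}\label{T}
\sum_{x\in J_0}(1-\re\omega_x)<\delta\quad\Longrightarrow\quad\re\omega_x\geq\tfrac12\ \text{ for all }x\in\irr(\G).
\end{equation}
Applying this to $\epsilon\circ E$, where $E$ is the expectation onto the quantum subgroup generated by $J_0$, we see that $\wh\G$ is finitely generated.

\section{Graphs of quantum groups}

Fix a countable connected graph with vertex set $\sV$ and edge set $\sE$, an orientation $\sE^+\subset\sE$ and a maximal subtree. An edge $e$ has source $s(e)$, range $r(e)$ and inverse $\bar e\neq e$. A graph of quantum groups consists of compact quantum groups $\G_v$ and $\G_e=\G_{\bar e}$, together with embeddings of Hopf $*$-algebras $s_e:\mathcal{C}(\G_e)\rightarrow\mathcal{C}(\G_{s(e)})$. Put $A_v=\mathcal{C}(\G_v)$ and $A_e=s_e(\mathcal{C}(\G_e))$. The fundamental quantum group $\G$ of \cite{FF14} is defined as follows. The $*$-algebra $\CG$ is generated by the $A_v$ and by group-like unitaries $u_e$, subject to
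$$u_{\bar e}=u_e^*,\qquad u_e^*s_e(b)u_e=s_{\bar e}(b),\qquad u_e=1\ \text{ if $e$ is in the subtree}.$$
A single loop gives an HNN extension and a single segment gives an amalgamated free product.

For a $\G$-algebra $P$, let $P_v$ and $P_e\subset P_{s(e)}$ be the subalgebras associated with the quantum subgroups $A_v$ and $A_e$, and let $E_v$, $E_e$ be the conditional expectations. Put $P_\sV=\bigoplus_{v\in\sV}P_v$ and $P_\sE=\bigoplus_{e\in\sE^+}P_e$.

\begin{theorem}\label{generation}
Let $P$ be a unital $\G$-algebra containing a unital equivariant copy of $\CG$. Then $P$ belongs to the thick subcategory of $\KK^\G$ generated by $P_\sV$ and $P_\sE$. Consequently, $\KK^\G$ is generated, as a localizing subcategory, by the $\G_v$-algebras for $v\in\sV$.
\end{theorem}

\begin{proof}
The second assertion follows from the first. Indeed, by (K3) every object is isomorphic to some $A\rtimes_r\wh\G$, and this is a direct summand in $\KK^\G$ of $P=A^+\rtimes_r\wh\G$, where $A^+$ is the unitization.

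A \textit{reduced word} along a path $w=(e_1,\ldots,e_n)$ from $v$ to $v'$ is a product $a_0u_{e_1}a_1\ldots u_{e_n}a_n$ with $a_0\in A_v$, $a_i\in A_{r(e_i)}$ and $E_{e_{i+1}}(a_i)=0$ whenever $e_{i+1}=\bar e_i$. Let $W(w)$ be the span of these words. By \cite[Section 4]{FF14}, the $A_v$ embed in $\CG$ and $h$ vanishes on $W(w)$ for every closed path of positive length.

Fix $v$ and $v'$. The spaces $W(w)$, for $w$ from $v$ to $v'$, span $\CG$. If $x\in W(w)$, $y\in W(w')$ and $w\neq w'$, reducing $x^*y$ from the middle gives a sum of reduced words of positive length, so $h(x^*y)=0$. Hence
\begin{equation}\label{paths}
\CG=\bigoplus_{w\text{ from }v\text{ to }v'}W(w).
\end{equation}
Each $W(w)$ is a subcoalgebra. We identify subcoalgebras $I$ of $\CG$ with subsets of $\irr(\G)$, and we write $P_I$ for the sum of the corresponding spectral subspaces of $P$. A row $a$ of type $u$ equals $(au^*)u$, so $P_I=P^\G I$. In fact, multiplication identifies the core of $P$ with $P^\G\odot\CG$.

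Let $I_v(e)$ be the span of the reduced words along paths starting at $v$ whose last edge is $\bar e$ and whose last letter lies in $A_e$. One may take this letter to be $1$. Classically, $I_v(e)$ describes the translates of $e$ in the Bass-Serre tree which point towards $v$.

\begin{lemma}\label{words}
Let $v,v'\in\sV$ and $e\in\sE$.
\begin{enumerate}
\item $A_vI_v(e)=I_v(e)=I_v(e)A_e$ and $\CG=I_v(e)\oplus I_v(\bar e)u_{\bar e}$.
\item $\CG=\delta_{vv'}A_v\oplus\bigoplus_{s(e')=v'}I_v(e')A_{v'}$, and $E_{s(e)}(x^*y)=E_e(x^*y)$ for $x,y\in P_{I_v(e)}$.
\item If $e,f\in\sE^+$ and $f$ goes from $v$ to $v'$, then $u_fI_{v'}(e)=I_v(e)\oplus\delta_{ef}A_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1.$ The first equalities are clear. The space $I_v(\bar e)u_{\bar e}$ is spanned by the reduced words $x$ from $v$ to $s(e)$ such that $xu_e$ is still reduced. Together with $I_v(e)$, these span $\CG$. The sum is direct by (\ref{paths}), because $I_v(e)\cap W(w)$ is sent by $x\mapsto xu_e$ to words along $w$ with its last edge deleted, while the words above are sent to words along $(w,e)$.

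$2.$ The decomposition is (\ref{paths}), with the paths sorted by their last edge. If $z\in\irr(\G_{s(e)})$ does not belong to $A_e$, then $I_v(e)z\subset I_v(\bar e)u_{\bar e}$, which is disjoint from $I_v(e)$. By Frobenius reciprocity, $z$ does not occur in the spectrum of $x^*y$.

$3.$ Multiply a reduced word of $I_{v'}(e)$ on the left by $u_f$. The result is a sum of a reduced word which is one edge longer and, possibly, of one which is one edge shorter. Both end with $u_{\bar e}$, unless the path was $(\bar f)$ and $e=f$. So $u_fI_{v'}(e)\subset I_v(e)+\delta_{ef}A_f$. The same argument for $\bar f\neq e$ gives $u_f^*I_v(e)\subset I_{v'}(e)$. Finally, $u_f^*A_f\subset I_{v'}(f)$, and $A_f\cap I_v(f)=0$ by (\ref{paths}).
\end{proof}

Let $H_v$ and $H_e$ be the equivariant G.N.S. modules of $E_v$ and $E_e$, with $P$ acting on the left. Put $H_\sV=\bigoplus_vH_v$ and $H_\sE=\bigoplus_{e\in\sE^+}H_e$. These are Hilbert modules over $P_\sV$ and $P_\sE$. The set $I_v(e)$ and its complement are both stable under $A_v$ on the left and $A_e$ on the right. Hence there is an invariant projection $Q_v\in\cL(H_\sE)$ onto the closure of $\bigoplus_eP_{I_v(e)}$, and it commutes with $P_v$. If $f\in\sE^+$ goes from $v$ to $v'$ and $p_f$ is the rank one projection onto $\wh1P_f\subset H_f$, Lemma \ref{words} gives
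\begin{equation}\label{move}
u_fQ_{v'}u_f^*=Q_v+p_f.
\end{equation}

Let $X_s=\bigoplus_{e\in\sE^+}P_{s(e)}$ and $X_r=\bigoplus_{e\in\sE^+}u_eP_{r(e)}$. These are equivariant Hilbert $P_\sV$-modules on which $P_\sE$ acts by compact operators. The multiplication $m(\wh x\ot a)=\wh{xa}$ is densely defined from $(H_\sE\ot X_s)\oplus(H_\sE\ot X_r)$ to $H_\sV$, and it commutes with left multiplications. By assertions $1$ and $2$ of Lemma \ref{words},
$$U_v=m\circ\big((Q_v\ot1)\oplus((1-Q_v)\ot1)\big)$$
extends to an invariant partial isometry, whose range is the orthogonal complement of $\wh1P_v\subset H_v$. It commutes with $P_v$. By (\ref{move}), $u_fU_{v'}u_f^*-U_v$ has finite rank.

Fix a vertex $o$ and put $Q=Q_o$ and $U=U_o$. Moving along the maximal subtree, we see that $Q_v-Q$ and $U_v-U$ are compact for all $v$. Since $P$ is generated by the $P_v$ and the $u_f$, both $Q$ and $U$ commute with $P$ modulo compact operators.

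Let $Y=\bigoplus_vP$, viewed as a correspondence from $P_\sV$ to $P$, and put
$$\cE^+=H_\sV\ot Y=\bigoplus_vH_v\underset{P_v}{\ot}P,\qquad\cE^-=\bigoplus_{e\in\sE^+}H_e\underset{P_e}{\ot}P.$$
Multiplication identifies both $H_\sE\ot X_s\ot Y$ and $H_\sE\ot X_r\ot Y$ with $\cE^-$. The \textit{Julg-Valette isometry} $F_v:\cE^-\rightarrow\cE^+$ is defined by $F_v\eta=(U_v\ot1)(\eta,\eta)$. The triple $(\cE^+,\cE^-,F_o)$ defines a class $\gamma\in\KK^\G(P,P)$.

\begin{lemma}\label{gamma}
One has $\gamma=1_P$.
\end{lemma}

\begin{proof}
Extend $F_v$ to an invariant unitary $\wt F_v:\cE^-\oplus P\rightarrow\cE^+$ by sending $a\in P$ to $\wh1\ot a\in H_v\ot P$. It intertwines the actions of $P_v$. Let $\pi^+$ and $\pi$ be the representations of $P$ on $\cE^+$ and on $\cE^-\oplus P$. Then $(\pi^+,\pi,\wt F_o)$ represents $\gamma-1_P$.

Let $f\in\sE^+$ go from $v$ to $v'$. Let $\tau_f$ be the symmetry of $\cE^-\oplus P$ which exchanges $a\in P$ with $\wh1\ot a\in H_f\ot P$ and fixes the complement of these two summands. It is invariant, it commutes with $\pi(P_f)$, and $1-\tau_f$ is compact. We have
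\begin{equation}\label{flip}
\pi^+(u_f)\wt F_{v'}\pi(u_f)^*=\wt F_v\tau_f.
\end{equation}
On the complement of the two summands, this follows from (\ref{move}). On the summands, both sides send $a$ to $\wh{u_f}\ot u_f^*a\in H_{v'}\ot P$, and $\wh1\ot a$ to $\wh1\ot a\in H_v\ot P$.

Choose a path of unitaries $\tau_f(t)\in C^*(\tau_f)$ from $1$ to $\tau_f$, equal to $1$ on the fixed vectors of $\tau_f$, and put $w_f(t)=\tau_f(t)\pi(u_f)$. Define unitaries $c_v(t)$ by $c_o=1$ and $c_{r(f)}=c_{s(f)}w_f$ for $f\in\sE^+$ in the maximal subtree. They are invariant, they commute with $\pi(P^\G)$, and $c_v-1$ is compact. Put
$$\pi_t(a)=c_v\pi(a)c_v^*\quad(a\in P_v),\qquad\pi_t(u_f)=c_{s(f)}w_fc_{r(f)}^*.$$
These formulas respect the relations of $\CG$, and $\pi_t=\pi$ on $P^\G$. For $y\in P^\G$, the identity
$$\pi_t(u)(1\ot\pi(y))\pi_t(u)^*=\pi\big(u(1\ot y)u^*\big)$$
holds when $u$ is a representation of some $\G_v$ or is some $u_e$. It is stable under tensor products and subrepresentations, so it holds for all $u$. These identities determine the product of $P^\G\odot\CG$. Hence $(\pi_t)$ is an equivariant representation of the core of $P$ on $C([0,1],\cE^-\oplus P)$. By Lemma \ref{core} it extends to $P$, and it agrees with $\pi$ modulo compact operators.

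We have $\pi_0=\pi$. By (\ref{flip}), $w_f(1)=\wt F_{s(f)}^*\pi^+(u_f)\wt F_{r(f)}$. So $c_v(1)=\wt F_o^*\wt F_v$ and $\pi_1=\wt F_o^*\pi^+(\cdot)\wt F_o$. Thus $(\pi^+,\pi_t,\wt F_o)$ is a homotopy to a degenerate cycle.
\end{proof}

\textit{End of the proof of Theorem \ref{generation}.} Let $\mathcal{T}$ be the $\G$-algebra of pairs $(x,y)\in P\oplus\cL(QH_\sE)$ such that $y-QxQ$ is compact. We have an extension
$$0\rightarrow\cK(QH_\sE)\rightarrow\mathcal{T}\overset{q}{\rightarrow}P\rightarrow0,$$
which is semisplit by $x\mapsto(x,QxQ)$. If $I_o(e)\neq0$, it contains a column $(a_k)$ of a unitary representation, and $\sum a_k^*a_k=1$. So each $QH_e$ is either zero or full, and the ideal is Morita equivalent to a direct summand of $P_\sE$.

We claim that $q$ factors through $P_\sV$ in $\KK^\G$. Consider the invariant isometry
$$\Phi:(QH_\sE\ot X_s)\oplus(H_\sE\ot X_r)\rightarrow H_\sV\oplus(QH_\sE\ot X_r),\qquad\Phi(\xi,\eta)=\big(U(\xi,\eta),(Q\ot1)\eta\big).$$
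Let $(x,y)\in\mathcal{T}$ act by $y$ on $QH_\sE$ and by $x$ on $H_\sE$ and $H_\sV$. Then $1-\Phi\Phi^*$ has rank one and $\Phi$ commutes with $\mathcal{T}$ modulo compact operators. We get a class $\kappa\in\KK^\G(\mathcal{T},P_\sV)$.

After tensoring with $Y$, the source of $\Phi$ becomes $Q\cE^-\oplus\cE^-$ and its target becomes $\cE^+\oplus Q\cE^-$. The symmetry $\chi(\xi,\eta)=(Q\eta,\xi+(1-Q)\eta)$ of the source is invariant and commutes with $\mathcal{T}$ modulo compact operators. Joining $1$ to $\chi$ by unitaries of $C^*(\chi)$ gives an operator homotopy from $\Phi\ot1$ to $(\Phi\ot1)\chi$. The latter operator is $(\xi,\eta)\mapsto(F_o\eta,\xi)$, so it defines the sum of $q^*(\gamma)$ and a degenerate cycle. By Lemma \ref{gamma}, $\kappa\ot[Y]=[q]$, which proves the claim.

In the quotient of $\KK^\G$ by the thick subcategory generated by $P_\sV$ and $P_\sE$, the morphism $q$ is both invertible and zero. So $P$ vanishes in this quotient, which means that it belongs to the subcategory.
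\end{proof}

\begin{corollary}\label{permanence}
Let $\G$ be the fundamental quantum group of a countable graph of quantum groups and let $\mathcal{F}\in\{{\rm Cof},{\rm Fin}\}$.
\begin{enumerate}
\item $\wh\G$ is $K$-amenable if and only if every $\wh\G_v$ is $K$-amenable.
\item $\wh\G$ has the $\mathcal{F}$-Baum-Connes property if and only if every $\wh\G_v$ has it.
\end{enumerate}
\end{corollary}

\begin{proof}
$1.$ By (K3), the $\G$-algebras $B$ such that $B_{\max}\rightarrow B$ is a $KK$-equivalence form a localizing subcategory. If the $\wh\G_v$ are $K$-amenable, so are the $\wh\G_e$, and this subcategory contains all the $C(\G_v)$ and $C(\G_e)$. By Theorem \ref{generation} it contains $C(\G)$. The converse holds because $K$-amenability passes to quantum subgroups.

$2.$ The natural functors $\KK^{\G_v}\rightarrow\KK^\G$ are triangulated, commute with direct sums and preserve $\mathcal{F}$. So sufficiency follows from Theorem \ref{generation}.

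For necessity we check that the property passes to any quantum subgroup $\Lambda=\irr(\HH)$ (compare \cite{Ma21}). Under (K3), restriction from $\wh\G$ to $\wh\HH$ becomes the functor ${\rm Res}(B)=\cK(L^2(\G)\ot B)_\Lambda$. This functor is therefore triangulated and commutes with direct sums. Let $V_n$ be finite dimensional subrepresentations increasing to $L^2(\G)$. If $B\in\mathcal{F}$, the corners $\cK(V_n\ot B)_\Lambda$ belong to $\mathcal{F}$. The compressions onto them are equivariant and converge to the identity, so ${\rm Res}(B)$ is their homotopy colimit \cite[Section 2.4]{MN06}. Thus ${\rm Res}$ maps $\langle\mathcal{F}\rangle$ into $\langle\mathcal{F}\rangle$. Finally, if $B$ is an $\HH$-algebra, the operators between $L^2(\HH)\ot B$ and its complement have no spectrum in $\Lambda$. Hence $\cK(L^2(\HH)\ot B)$, which is Morita equivalent to $B$, is a direct summand of ${\rm Res}(B)$.
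\end{proof}

\section{Equations over $C^*$-algebras}

From now on $\G$ is an arbitrary compact quantum group. In this section and in the proof of Proposition \ref{model}, free products and crossed products are unital and full, and we allow non-injective coactions with dense core. On the core we put $\sigma=(\id\ot f_1)\alpha$.

\begin{definition}
A \textit{balanced algebra} is a unital $C^*$-algebra with a coaction and an invariant state $\varphi$ such that $\varphi(ab)=\varphi(b\sigma(a))$ for all $a,b$ in the core.
\end{definition}

Invariant elements then lie in the centralizer of $\varphi$. Tracial algebras with the trivial action are balanced. By (\ref{rho}), so is the matrix algebra of a representation $u$, with the coaction $x\mapsto u(x\ot1)u^*$ and the state $\varphi(e_{kl})=\delta_{kl}\rho_k/d(u)$.

It suffices to check the defining identity when $a$ runs over the entries of a generating family of rows. It follows that balanced algebras are stable under free products, with the free product state. (Invariance holds because the coaction preserves alternating centered words.) They are also stable under inductive limits, and under crossed products by countable groups preserving the coaction and the state. Finally, the coaction is implemented by a unitary representation on $L^2(\varphi)$. So the image of a balanced algebra in its G.N.S. representation is a balanced $\G$-algebra.

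\begin{lemma}\label{nielsen}
Let $A$ be balanced, let $z$ be a Haar unitary and let $a,b\in A$ be invariant unitaries. The automorphisms of $A*C^*(z)$ which fix $A$ and send $z$ to $az^{\pm1}b$ preserve the free product state.
\end{lemma}

\begin{proof}
This state is the unique extension of $\varphi$ which vanishes on the words $a_0z^{\epsilon_1}a_1\ldots z^{\epsilon_n}a_n$ with $n\geq1$, $\epsilon_i=\pm1$ and $\varphi(a_i)=0$ whenever $\epsilon_i\neq\epsilon_{i+1}$. Since $a$ and $b$ lie in the centralizer, such words are sent to such words.
\end{proof}

\begin{proposition}\label{equations}
Let $D_0$ be a balanced algebra and $D=D_0*C^*(t)*C^*(t')$, where $t$ and $t'$ are invariant Haar unitaries. Let $a_1,\ldots,a_r$ be invariant unitaries of $D*D$. There exist a balanced $\G$-algebra $\wt B$, an equivariant state preserving unital morphism $D\rightarrow\wt B$ and finitely many invariant unitaries $X_i\in\wt B$, $i\in I$, with the following properties.
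\begin{enumerate}
\item The group generated by the $X_i$ has Kazhdan's property {\rm (T)}.
\item It contains every $\iota_i(a_l)$, where $\iota_i:D*D\rightarrow\wt B$ is $b\mapsto b$ on the first copy of $D$ and $b\mapsto X_ibX_i^*$ on the second.
\item The vectors of $L^2(\wt B)$ fixed by conjugation by $t$ and by $t'$ are the multiples of $\wh1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{A polygonal complex.} We modify a triangle presentation of the kind used in \cite{CMSZ93}. Let $p\equiv1\pmod3$ be a prime such that $2(\sqrt p+1+6r)<p-1-6r$. Let $I=(\Z/p\Z)^2$ and $\Sigma=\{(a,a^2):a\neq0\}\subset I$. Let $\theta(a,b)=(\varpi a,\varpi^2b)$, where $\varpi$ is a primitive cube root of unity modulo $p$. Then $1+\theta+\theta^2=0$ and $\theta$ acts freely on $\Sigma$. For $i\in I$ and $d\in\Sigma$, consider the word
$$w(i,d)=s_i\,s_{i+d}\,s_{i-\theta^2d}$$
in letters $s_i$. Its cyclic permutations are $w(i+d,\theta d)$ and $w(i-\theta^2d,\theta^2d)$. Choose $d_1,d_1',\ldots,d_r,d_r'\in\Sigma$ in distinct $\theta$-orbits, and let $\Sigma_0$ be the union of the other orbits.

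Let $K$ be the complex with one vertex, one oriented edge $s_i$ for each $i\in I$, and the following faces:
\begin{itemize}
\item one triangle for each cyclic word $w(i,d)$ with $d\in\Sigma_0$;
\item for $i\in I$ and $1\leq l\leq r$, a hexagon \textit{of type $l$} with boundary $w(i,d_l)w(i,d_l')$, whose first side is called \textit{marked}.
\end{itemize}
A hexagon has the same six corners as the two triangles $w(i,d_l)$ and $w(i,d_l')$ would have. So the link of the vertex is the bipartite graph on two copies of $I$ in which $i$ is joined to $i+d$ for $d\in\Sigma$. A non-zero element of $I$ is a difference of two elements of $\Sigma$ in at most one way, so this graph has girth at least $6$. Make the faces regular Euclidean polygons with unit sides. Cycles in the link then have length at least $2\pi$. Hence the universal cover $\wt K$ is a locally finite CAT(0) complex \cite[II.4.1, II.5.6]{BH99}, in which faces embed isometrically. The group $\Gamma=\pi_1(K)$ acts simply transitively on its vertices.

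Let $Y\subset\wt K$ be a finite subcomplex. A \textit{free pair} of $Y$ is a pair $(c,e)$, where $c$ is a face of $Y$ and $e$ is an unmarked side of $c$ lying in no other face of $Y$.

\begin{lemma}\label{collapse}
Suppose that $Y$ has a face. Let $o$ be a vertex of $\wt K$ and let $v$ be a vertex of a face of $Y$, as far from $o$ as possible. Then $Y$ has a free pair $(c,e)$ with $v\in e$.
\end{lemma}

\begin{proof}
Note that $v\neq o$. By convexity, every point $y$ of a face of $Y$ satisfies $d(o,y)\leq d(o,v)$. If $y\neq v$, comparison with a Euclidean triangle shows that the angle at $v$ between $y$ and $o$ is less than $\pi/2$. So the corners at $v$ of the faces of $Y$ form a subgraph $L$ of the link which lies in an open ball of radius $\pi/2$. Such a ball is a tree, so $L$ is a forest with no reduced path of length $\geq\pi$.

Corners of hexagons have length $2\pi/3$ and corners of triangles have length $\pi/3$. If $L$ contains a corner of a hexagon, this corner is therefore a connected component of $L$. Its two sides lie in no other face of $Y$, and one of them is unmarked. If not, a leaf of $L$ gives a free pair.
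\end{proof}

\textbf{A state.} Let $A(Y)$ be the universal $C^*$-algebra generated by a copy $D_v$ of $D$ for each vertex of $Y$ and by a unitary $x_e$ for each edge of $Y$, with one relation for each face. For a triangle $e_1e_2e_3$, and for a hexagon $e_1\ldots e_6$ of type $l$ with marked side $e_1$, the relations are
$$x_{e_1}x_{e_2}x_{e_3}=1,\qquad x_{e_1}\ldots x_{e_6}=\iota_{e_1}(a_l).$$
Here $\iota_e$ sends the two copies of $D$ in $D*D$ to $D_{s(e)}$ and to $x_eD_{r(e)}x_e^*$. There is a coaction on $A(Y)$ for which the $x_e$ are invariant.

If $(c,e)$ is a free pair, the relation of $c$ expresses $x_e$ in terms of the other generators, and $x_e$ occurs in no other relation. So $A(Y-c-e)\rightarrow A(Y)$ is an isomorphism. By Lemma \ref{collapse} we can remove all the faces in this way. This identifies $A(Y)$ with the free product of the $D_v$ and of the $C^*(x_e)$ for the remaining edges. Let $\varphi_Y$ be the free product state, for which the remaining $x_e$ are Haar unitaries. It is balanced.

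We show, by induction on the number of faces, that $\varphi_Y$ does not depend on the choices. Suppose that two sequences of removals start with distinct free pairs $(c,e)$ and $(c',e')$. If $c\neq c'$, each pair remains free after the other is removed, so both states come from $Y-c-e-c'-e'$. If $c=c'$, put $Y_0=Y-c-e-e'$. The two states are the free product states of $A(Y_0)*C^*(x_e)$ and of $A(Y_0)*C^*(x_{e'})$. Since $e$ and $e'$ are unmarked, the relation of $c$ reads $x_{e'}=ax_e^{-1}b$ with $a,b$ invariant unitaries of $A(Y_0)$. So the states agree by Lemma \ref{nielsen}.

Let $Y_{o,n}$ be the union of the cells contained in the closed ball of radius $n$ around a vertex $o$. We claim that $A(Y_{o,n})\rightarrow A(Y)$ preserves the states, for every finite $Y\supset Y_{o,n}$. If $Y$ has a face outside $Y_{o,n}$, the vertex $v$ of Lemma \ref{collapse} is outside the ball, because the ball is convex. So we can remove a free pair without touching $Y_{o,n}$. When no such face is left, the remaining extra edges and vertices only contribute free factors. This proves the claim.

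Hence the states $\varphi_{Y_{o,n}}$ define a balanced state $\varphi$ on $A(\wt K)=\varinjlim A(Y)$. Each $Y_{o,n}$ is contained in some $Y_{o',n'}$, so the claim also shows that $\varphi$ does not depend on $o$. It is therefore $\Gamma$-invariant.

\textbf{The solution.} Let $\wt B$ be the image of $A(\wt K)\rtimes\Gamma$ in the G.N.S. representation of the dual state, and let $\lambda_g$, $g\in\Gamma$, be the canonical unitaries. Map $D$ to $D_o$. Let $e_i$ be the edge from $o$ to $s_io$ which lifts $s_i$, and put $X_i=x_{e_i}\lambda_{s_i}$. Substituting $X_i$ for $s_i$, the relations of the faces at $o$ become
$$w(i,d)=1\quad(d\in\Sigma_0),\qquad w(i,d_l)w(i,d_l')=\iota_i(a_l).$$
This proves $2$.

Assertion $1$ follows from the first family of relations by \.Zuk's criterion \cite{Zu03}. We recall the argument, in the form given in \cite{Oz16}. By the evaluation of Gauss sums, non-trivial characters of $I$ have sum at most $\sqrt p+1+6r$ in modulus over $\Sigma_0$. So the normalized Laplacian of the bipartite graph defined by $\Sigma_0$ has spectral gap $\lambda>1/2$. Consider a unitary representation of the group and a vector $\xi$. Put $\Delta=1-\re\frac1{|I|}\sum_iX_i$. Attach the vectors $X_i^*\xi-\xi$ and $X_j\xi-\xi$ to the two sides of the graph. Their mean is $-\Delta\xi$ and their mean square norm is $\mu=2\langle\xi,\Delta\xi\rangle$. If $X_iX_jX_k=1$, then $\|X_j\xi-X_i^*\xi\|=\|X_k\xi-\xi\|$. The Poincar\'e inequality therefore gives $\mu\geq2\lambda(\mu-\|\Delta\xi\|^2)$. So $\Delta^2\geq(2-\lambda^{-1})\Delta$, which is property (T).

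For $3$, conjugation by $t$ acts on $L^2(A(Y_{o,n}))\lambda_g$, for $n$ large, by $\xi\mapsto t_o\xi t_{go}^*$. If $g\neq1$, then $C^*(t_o)$ and $C^*(t_{go})$ are distinct free factors of $A(Y_{o,n})$. So this space is a multiple of the coarse bimodule over them and has no fixed vector. If $g=1$, the same is true of the orthogonal complement of $L^2(C^*(t_o))$. Thus the vectors fixed by $t$ lie in $L^2(C^*(t))$. Likewise those fixed by $t'$ lie in $L^2(C^*(t'))$, and these two spaces meet in $\C\wh1$.
\end{proof}

\section{A rigid action}

\textbf{The algebra}

\begin{proposition}\label{model}
If $\wh\G$ is finitely generated, there is a balanced $\G$-algebra $(B,\varphi)$, with core $\mathcal{B}$ and fixed point algebra $N$, such that the following holds.
\begin{enumerate}
\item For every representation $u$ there is a rectangular matrix $\psi$ over $\mathcal{B}$, of type $u$, with $\psi^*\psi=1$.
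\item $N$ is generated by finitely many unitaries $X_i$ which generate a group with property {\rm (T)}.
\item The vectors of $L^2(B)$ fixed by conjugation by the unitaries of $N$ are the multiples of $\wh1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a representation whose tensor powers contain all the irreducible ones. Consider the matrix algebra of $1\oplus u$, where the index $0$ corresponds to the trivial summand. Let $D_1$ be the G.N.S. image of the free product of $n$ copies of it, with matrix units $e^{(j)}_{kl}$. The element $k_0=\sum_je^{(j)}_{00}$ is invariant. By Voiculescu's inequality for sums of free centered variables, $\|k_0-n\varphi(e_{00})\|\leq1+2\sqrt n$. So $k_0$ is invertible for large $n$. Then $\psi_{jl}=e^{(j)}_{l0}k_0^{-1/2}$ is a matrix of type $u$ with $\psi^*\psi=1$.

If $\psi_v$ and $\psi_{v'}$ are such isometries for $v$ and $v'$, the products of their entries form one for $v\ot v'$. Composing with isometric intertwiners and taking block sums, we get an isometry $\psi_v$ for every $v$, whose entries are polynomials in those of $\psi$.

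Next we put $D_1^\G$ inside a finitely generated algebra, as in \cite{HNN49}. Let $y_k$, $k\in\Z$, be unitaries generating $D_1^\G$, and let $z_k$, $k\in\Z$, be free Haar unitaries. By Lemma \ref{nielsen}, the automorphisms $z_k\mapsto z_{k+1}$ and $z_k\mapsto y_kz_k$ of $D_1*C^*(z_k:k\in\Z)$ preserve the state. Let $D_0$ be the crossed product by the resulting action of the free group on two generators. Then $D_1^\G$ lies in the $C^*$-algebra generated by $z_0$ and the two implementing unitaries.

We apply Proposition \ref{equations} to a list $(a_l)$ chosen as follows. It contains these three unitaries, $t$ and $t'$, all taken in the first copy of $D$. Its span also contains the invariant elements $\sum_k\psi^{(1)}_{jk}\psi^{(2)*}_{j'k}$ of $D*D$, where superscripts indicate the copy. Let $N\subset\wt B$ be the $C^*$-algebra generated by the $X_i$. It contains $t$, $t'$, the image of $D_1^\G$ and the entries of $\psi X_i\psi^*X_i^*$. Hence the $*$-homomorphism $y\mapsto\psi y\psi^*$ maps $N$ into $M_n(N)$.

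Let $\mathcal{D}_1$ be the image in $\wt B$ of the core of $D_1$. We have $\psi y=(\psi y\psi^*)\psi$ for $y\in N$, and every row $b$ of type $v$ in $\mathcal{D}_1$ equals $(b\psi_v^*)\psi_v$. It follows that $\mathcal{D}_1N$ lies in the span of $N\mathcal{D}_1$. So this span is an invariant $*$-algebra. Let $B$ be its closure. The expectation onto the fixed points maps $N\mathcal{D}_1$ into $N$, so $B^\G=N$. Assertions $2$ and $3$ follow from Proposition \ref{equations}.
\end{proof}

\textbf{Bimodules}

Fix $(B,\varphi)$ as above. For $b\in\mathcal{B}$, the operator $R(b)\wh a=\wh{ab}$ on $L^2(B)$ has formal adjoint $R(\sigma(b^*))$. It is bounded for $b\in N$, since $N$ is a $C^*$-algebra. For a row $(b_l)$ of type $u$ we have $\sum_l\rho_lR(b_l)^*R(b_l)=R(\sum_lb_lb_l^*)$. So $R(b)$ is always bounded. Let $\mathcal{R}$ be the von Neumann algebra generated by $R(\mathcal{B})$.

Let $C$ be a $\G$-algebra. A \textit{$(C,B)$-bimodule} is a Hilbert space $H$ with a unitary representation of $\G$, a representation of $C$ and a commuting unital normal representation of $\mathcal{R}$. We write $\xi b$ for $R(b)\xi$ and we require that $\alpha(c\xi b)=\alpha(c)\alpha(\xi)\alpha(b)$ for $c,\xi,b$ of finite spectrum. When $C=B$ we assume that the left action is unital. The space $L^2(B)$ is a $(B,B)$-bimodule, and the tensor product of an equivariant correspondence with a bimodule is a bimodule.

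For a $(B,B)$-bimodule $H$, let $H^N$ be the space of $N$-central vectors and put
$$Z(H)=\{\xi\in H^\G\,:\,b\xi=\xi b\ \text{ for all }b\in\mathcal{B}\}.$$
The next lemma describes the Miyashita-Ulbrich action of Hopf-Galois theory and shows that it is unitary.

\begin{lemma}\label{MU}
Let $H$ be a $(B,B)$-bimodule.
\begin{enumerate}
\item $\langle\xi,\eta b\rangle=\varphi(b)\langle\xi,\eta\rangle$ for all $\xi,\eta\in H^N$ and $b\in\mathcal{B}$.
\item There is a unital $*$-representation $\pi$ of $\CG$ on $H^N$ such that $\pi(u_{lk}^*)\xi=\sum_j\psi_{jk}^*\xi\psi_{jl}$ for every isometry $\psi$ of type $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1.$ By assertion $3$ of Proposition \ref{model}, there are convex combinations $b_n$ of elements $vbv^*$, with $v$ unitary in $N$, such that $\wh{b_n}\rightarrow\varphi(b)\wh1$. The operators $R(b_n)$ are uniformly bounded, so they converge strongly to $\varphi(b)$. Since $\langle\xi,\eta b_n\rangle=\langle\xi,\eta b\rangle$, we conclude by normality.

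$2.$ Let $\xi\in H^N$, let $\psi$ and $\psi'$ be isometries of types $u$ and $u'$, and let $T$ be an intertwiner from $u'$ to $u$. The matrix $\psi T\psi'^*$ has entries in $N$, so it commutes with $\xi$. Hence
$$(\psi^*\xi\psi)T=\psi^*\xi(\psi T\psi'^*)\psi'=T(\psi'^*\xi\psi').$$
Thus $\xi\triangleleft u_{kl}:=\sum_j\psi_{jk}^*\xi\psi_{jl}$ does not depend on $\psi$ and extends linearly to $\CG$. For $y\in N$, the same computation with $\psi y\psi^*$ shows that $\xi\triangleleft u_{kl}$ commutes with $y$. Using the product isometry for $u\ot u'$, we see that $\triangleleft$ is a right action. So $\pi(a)\xi=\xi\triangleleft S^{-1}(a)$ defines a unital homomorphism satisfying the stated formula.

Let $(\xi_l)$ be a column of vectors of $H^N$ and put $\eta_j=\sum_l\xi_l\psi_{jl}$. Then $\pi(u^*)(\xi_l)=\psi^*\eta$, and $\psi\psi^*\eta=\eta$. By $1$,
$$\|\psi^*\eta\|^2=\|\eta\|^2=\sum_{j,k,l}\langle\xi_k,\xi_l\rangle\,\varphi\big(\psi_{jl}\sigma(\psi_{jk}^*)\big)=\sum_{j,k,l}\langle\xi_k,\xi_l\rangle\,\varphi(\psi_{jk}^*\psi_{jl})=\sum_l\|\xi_l\|^2.$$
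So $\pi(u^*)$ is an isometry with inverse $\pi(u)$. Hence $\pi$ is a $*$-representation.
\end{proof}

\begin{proposition}\label{gap}
Suppose that $\wh\G$ has central property {\rm (T)}. There exist $b_1,\ldots,b_s\in\mathcal{B}$ and $c>0$ such that, for every $(B,B)$-bimodule $H$ and every $\xi\in H^\G$,
$$\sum_i\|b_i\xi-\xi b_i\|^2\geq c\,{\rm dist}(\xi,Z(H))^2.$$
\end{proposition}

\begin{proof}
Let $H_0=H^N\cap H^\G$. For $\xi\in H_0$ put $\Theta_u\xi=d(u)^{-1}\sum_k\rho_k^{-1}\,\xi\triangleleft u_{kk}$. By (\ref{rho}) this vector is invariant, so $\Theta_u$ acts on $H_0$. Write $\Theta_x$ for $\Theta_{u^x}$. The map $u\mapsto d(u)\Theta_u$ is additive and turns tensor products into products. So $\Theta_x\Theta_y$ is a convex combination of operators $\Theta_z$.

Let $\psi^x$ be an isometry of type $u^x$ and let $\xi,\eta\in H_0$. The rows $(\psi^x_{jk}\eta)_k$ and $(\xi\psi^x_{jl})_l$ are of type $u^x$, so by Schur's lemma their matrix of scalar products is scalar. Therefore
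$$\langle\eta,\xi\triangleleft u^x_{kl}\rangle=\delta_{kl}\langle\eta,\Theta_x\xi\rangle.$$
By Lemma \ref{MU}, $\Theta_x$ is a contraction, and each unit vector $\xi\in H_0$ defines a central state with $\re\omega_x=\re\langle\xi,\Theta_x\xi\rangle$. Moreover, for each $l$,
\begin{equation}\label{comm}
\sum_j\|\psi^x_{jl}\xi-\xi\psi^x_{jl}\|^2=2\,\re\langle\xi,(1-\Theta_x)\xi\rangle.
\end{equation}
Since $\mathcal{B}$ is spanned by the elements $y\psi^x_{jl}$ with $y\in N$, it follows that $Z(H)$ is the space of common fixed vectors of the $\Theta_x$. These are contractions, so they also preserve $H_0\ominus Z(H)$.

Let $\xi\in H_0\ominus Z(H)$ be a unit vector and suppose that $\sum_{x\in J_0}\re\langle\xi,(1-\Theta_x)\xi\rangle<\delta$. By (\ref{T}), $\re\langle\xi,\eta\rangle\geq1/2$ for every $\eta$ in the closed convex hull of the $\Theta_x\xi$. This convex set is stable under every $\Theta_y$. Its element of least norm is then a non-zero fixed vector in $H_0\ominus Z(H)$, which is absurd. With (\ref{comm}) we obtain
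$$\sum_{x\in J_0}\sum_j\|\psi^x_{j1}\xi-\xi\psi^x_{j1}\|^2\geq2\delta\,{\rm dist}(\xi,Z(H))^2\qquad\text{for all }\xi\in H_0.$$

Now let $\xi\in H^\G$ and let $\xi_0$ be its projection on $H^N$. It lies in the closed convex hull of the conjugates of $\xi$ by unitaries of $N$, so $\xi_0\in H_0$. By property (T) of the group generated by the $X_i$, the quantity $\|\xi-\xi_0\|^2$ is at most a constant times $\sum_i\|X_i\xi-\xi X_i\|^2$. The left and right actions of the $\psi^x_{j1}$ are bounded independently of $H$. So we can take for the $b_i$ the unitaries $X_i$ and the elements $\psi^x_{j1}$, $x\in J_0$.
\end{proof}

\section{Property (T) and the strong Baum-Connes property}

We can now prove our second main result.

\begin{theorem}\label{obstruction}
Let $\wh\G$ be an infinite discrete quantum group with central property {\rm (T)}. Then $\langle{\rm Fin}\rangle\neq\KK^\G$. In particular, $\wh\G$ does not have the strong Baum-Connes property.
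\end{theorem}

\begin{proof}
We show that the algebra $B$ of Proposition \ref{model} does not belong to $\langle{\rm Fin}\rangle$.

\begin{lemma}\label{index}
There is a map ${\rm ind}:\KK^\G(B,B)\rightarrow\Z$ such that ${\rm ind}(1_B)=1$, and which vanishes on every cycle $(\cE,F)$ with unital left action and $Z(\cE\ot_BL^2(B))=0$.
\end{lemma}

\begin{proof}
To treat cycles and homotopies together, let $\Omega$ be a point or $[0,1]$, and let $(\cE,F)$ be a cycle for $\KK^\G(B,B\ot C(\Omega))$. By compressing and averaging, we may assume that the left action is unital and that $F$ is self-adjoint and invariant. These operations commute with evaluation at points of $\Omega$.

The Hilbert $C(\Omega)$-module $\mathcal{H}=\cE\ot_{B\ot C(\Omega)}(L^2(B)\ot C(\Omega))$ has $(B,B)$-bimodules as its fibres. We still write $F$ for $F\ot1$. Let $\Pi$ be the projection onto $\mathcal{H}^\G$. With the $b_i$ of Proposition \ref{gap}, put $\partial_i\xi=b_i\xi-\xi b_i$ and consider the operator $\Delta=\sum_i\Pi\partial_i^*\partial_i\Pi$ on $\mathcal{H}^\G$. Its spectrum lies in $\{0\}\cup[c,\infty)$. So the projection $Q$ onto its kernel in $\mathcal{H}^\G$ is a norm limit of polynomials in $\Delta$. In each fibre $H$, it is the projection onto $Z(H)$.

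We claim that $Q(k\ot1)$ is compact for all $k\in\cK(\cE)$. For $\xi\in\cE$, let $T_\xi$ be the operator $\eta\mapsto\xi\ot\eta$. We have to show that $QT_\xi$ is compact. A row $\xi$ of type $u$ equals $(\xi\psi^*)\psi$, and $T_{\xi b}=T_\xi b$. So we may assume that $\xi$ is invariant.

First consider one fibre $H$, and let $(\zeta_n)$ be an orthonormal basis of $Z(H)$. By assertion $1$ of Lemma \ref{MU}, the maps $V_n:\wh b\mapsto\zeta_nb$ are isometries from $L^2(B)$ to $H$ with orthogonal ranges. The vector $T_\xi^*\zeta_n$ is invariant, so it lies in $L^2(N)$. For $y\in N$,
$$\langle T_\xi^*\zeta_n,\wh y\,\rangle=\langle\zeta_n,(\xi\ot\wh1)y\rangle=\langle V_n\wh{y^*},\xi\ot\wh1\rangle.$$
Since $\varphi$ is a trace on $N$, we get $\|T_\xi^*\zeta_n\|\leq\|V_n^*(\xi\ot\wh1)\|$. Hence $\sum_n\|T_\xi^*\zeta_n\|^2\leq\|\xi\|^2$, and $T_\xi^*QT_\xi$ is of trace class in each fibre.

Next, for $\eta\in\mathcal{H}^\G$ and $a,b\in\mathcal{B}$ we have $\Pi(a\eta b)=h(a_{(1)}b_{(1)})\,a_{(0)}\eta b_{(0)}$ in Sweedler notation. So any polynomial in $\Delta$ acts on $\mathcal{H}^\G$ as a finite sum $\eta\mapsto\sum_ja_j\eta a_j'$ with $a_j,a_j'\in\mathcal{B}$. Its compression by $T_\xi$ is the restriction to $L^2(N)$ of $\sum_j\langle\xi,a_j\xi\rangle R(a_j')$, which is a norm continuous function on $\Omega$. Thus $T_\xi^*QT_\xi$ is a norm continuous function with compact values. This proves the claim.

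The operator $F$ commutes with $\Pi$ and with the right action, and $\partial_iQ=0$. So $\partial_iFQ=[b_i,F]Q$, which is compact by the claim. Since
$$0\leq c\,QF(\Pi-Q)FQ\leq\sum_i(\partial_iFQ)^*(\partial_iFQ),$$
the operator $QF^2Q-(QFQ)^2$ is compact. So is $Q(F^2-1)Q$, again by the claim. Hence $(Q\mathcal{H},QFQ)$ is a cycle for $\KK(\C,C(\Omega))$.

When $\Omega$ is a point, we let ${\rm ind}(\cE,F)$ be the index of this cycle. The case $\Omega=[0,1]$ shows that it depends only on the class of $(\cE,F)$. It vanishes when $Q=0$. Finally, $Z(L^2(B))=\C\wh1$ by Proposition \ref{model}, so ${\rm ind}(1_B)=1$.
\end{proof}

Call a $\G$-algebra $C$ \textit{negligible} if $Z(\cE\ot_CH')=0$ for every equivariant Hilbert $C$-module $\cE$ with a unital equivariant left action of $B$ and every $(C,B)$-bimodule $H'$.

\begin{lemma}\label{negligible}
Algebras with finite spectrum are negligible. Negligible algebras are stable under Morita equivalence, countable direct sums and extensions.
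\end{lemma}

\begin{proof}
Suppose that $C$ has finite spectrum, and let $H=\cE\ot_CH'$. For a finite set $J\subset\irr(\G)$, let $H_J$ be the closed span of the vectors $\xi\ot\eta$ where $\xi$ has spectrum in $J$. These spaces have dense union. They are stable under the left and right actions of $N$, hence under the projection onto $H^N$. So the union of the spaces $H_J\cap H^N$ is dense in $H^N$.

If $\xi,\xi'\in\cE$ have spectrum in $J$, then $\langle\psi^x_{j1}\xi,\xi'\rangle\in C$ has spectrum in $\overline{J}\ot\overline{x}\ot J$. By Frobenius reciprocity, this set meets the spectrum of $C$ for only finitely many $x$. For all other $x$ we have $\psi^x_{j1}H_J\perp H_J$. As $H_J$ is stable under the right action, for such $x$ and for $\zeta\in H_J\cap H^N$ we get
$$\langle\zeta,\zeta\triangleleft u^x_{11}\rangle=\sum_j\langle\psi^x_{j1}\zeta,\zeta\psi^x_{j1}\rangle=0.$$
The operators $\triangleleft\,u^x_{11}$ are contractions by Lemma \ref{MU}. So $\langle\zeta,\zeta\triangleleft u^x_{11}\rangle\rightarrow0$ as $x\rightarrow\infty$, for every $\zeta\in H^N$. If $\zeta\in Z(H)$, this quantity equals $\|\zeta\|^2$ for all $x$. Since $\irr(\G)$ is infinite, $\zeta=0$.

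If $X$ is an equivariant Morita equivalence between $C$ and $C'$, then $\cE\ot_CH'=(\cE\ot_CX)\ot_{C'}(X^*\ot_CH')$. If $C_1$ is an invariant ideal of $C$ with quotient $C_2$, the closure $H_1'$ of $C_1H'$ and its orthogonal complement $H_2'$ are sub-bimodules, and
$$\cE\underset{C}{\ot}H'=\Big(\cE C_1\underset{C_1}{\ot}H_1'\Big)\oplus\Big((\cE\underset{C}{\ot}C_2)\underset{C_2}{\ot}H_2'\Big).$$
A countable direct sum of algebras gives a similar decomposition. Since $Z$ commutes with direct sums of bimodules, the second assertion follows.
\end{proof}

\textit{End of the proof of Theorem \ref{obstruction}.} Let $\mathcal{N}$ be the smallest class of $\G$-algebras which contains ${\rm Fin}$ and is stable under Morita equivalence, countable direct sums and semisplit extensions. Its members are negligible by Lemma \ref{negligible}. It is stable under suspension, because ${\rm Fin}$ is and the three operations commute with suspension. By (K1) and (K2), the cone of a morphism of $\KK^\G$ between two members of $\mathcal{N}$ is isomorphic to a member of $\mathcal{N}$. So the objects isomorphic to a member of $\mathcal{N}$ form a localizing subcategory, which contains $\langle{\rm Fin}\rangle$.

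Suppose that $B\in\langle{\rm Fin}\rangle$. Then $1_B$ is the Kasparov product of a class in $\KK^\G(B,C)$ and a class in $\KK^\G(C,B)$, with $C$ negligible. It is therefore represented on a module $\cE_1\ot_C\cE_2$, where $B$ acts unitally on $\cE_1$. We have $Z\big(\cE_1\ot_C(\cE_2\ot_BL^2(B))\big)=0$, so ${\rm ind}(1_B)=0$. This contradicts Lemma \ref{index}.
\end{proof}

\begin{corollary}
Let $G$ be a simply connected compact simple Lie group of rank at least $2$, for instance $SU(3)$, and let $0<q<1$. The discrete quantum group $\wh{G_q}$ is amenable and torsion-free, but it does not have the strong Baum-Connes property. Every HNN extension of $\wh{G_q}$ is $K$-amenable, and none has the strong Baum-Connes property.
\end{corollary}

\begin{proof}
The quantum group $\wh{G_q}$ is infinite, amenable \cite{NT13} and torsion-free \cite{Go12}, and it has central property (T) \cite{Ar17}. Apply Theorem \ref{obstruction} and Corollary \ref{permanence}.
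\end{proof}

\begin{remark}
The class $1_B$ is detected by a pairing with Kasparov bimodules, and not by the $K$-theory of $B$. We do not claim that an assembly map for $\wh{G_q}$ fails to be an isomorphism on $K$-theory. In particular, there is no conflict with \cite{VY15}. Central property (T) fails for the dual of $SU_q(2)$ and for $q=1$, in agreement with \cite{Vo11} and \cite{MN07}.
\end{remark}

\end{document}
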